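\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bn}{\mathbf N}
\newcommand{\bu}{\mathbf U}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Demazure modules, fusion products and powers of a root current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of the theorem of Chari and Venkatesh
which identifies Demazure modules for a current algebra with the modules
$V(\bxi)$ and reduces their presentation to at most two additional relations
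for each positive root. The degree bounds satisfied by the powers of a root
current form a convex subset of the plane, and the theorem holds because
certain points are collinear. We then shorten the derivation of the
$Q$--system exact sequence. For $\lie{sl}_2$, the same currents give an
elementary proof of the presentation, the exact sequences and the monomial
bases of fusion products.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\lie g$ be a complex simple Lie algebra and $\lie g[t]$ its current
algebra. The $\lie g$--stable Demazure modules $D(\ell,\lambda)$ are graded
finite--dimensional $\lie g[t]$--modules, and their classical presentation
\cite{M}, \cite{FoL2}, \cite{N} involves every power of $t$ for every positive
root. In \cite{CV}, Chari and Venkatesh defined modules $V(\bxi)$ indexed by
tuples of partitions. Their main result, Theorems 1 and 2 of that paper, says
that $D(\ell,\lambda)$ belongs to this family and is cut out of the local Weyl
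module by at most two relations for each root. They went on to lift the
$Q$--system to an exact sequence of fusion products (their Theorem 4) and to
describe all the modules $V(\xi)$ for $\lie{sl}_2$ (their Theorem 5).

The proof of the main result in \cite{CV} starts from an identity of Garland
\cite{G}. It obtains a further presentation of $V(\bxi)$ by splitting sets of
multi--indices and arguing by induction, and it then checks the relations by
separate estimates in three ranges. Kus and Venkatesh \cite{KV} carry this
method over to Demazure modules which are not $\lie g$--stable.

We use convexity instead. Let $v$ be the generator and
$Y=\sum_p(x^-_\alpha\otimes t^p)z^p$, and consider the set of points $(k,c)$
such that $\deg_z Y^rv\le (k-1)r+c$ for all $r$. This set is convex, and the
relations of $V(\bxi)$ ask that it contain a certain list of points. In the
Demazure case the points of the list which are off the axis $c=0$ lie on one
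segment, so it is enough to check the two ends. The argument needs only
commutation relations, the binomial theorem and the finite--dimensionality of
the irreducible $\lie g$--modules of dominant integral highest weight. Even
Garland's identity is proved, in a few lines.

The description of relations by powers of a current goes back, for fusion
products, to B.~Feigin and E.~Feigin \cite{FF1}. The binomial expansion in
Proposition \ref{s:convex}(ii) is the device of \cite[Lemma 2.2]{FF1} and
\cite[\S2.6]{FJKLM}, and its conclusion corresponds to
\cite[Proposition 2.7]{CV}. Part (iii) of the same proposition is a form of the
count of exponents made in \cite[\S3.1]{CV}. What we add is the convex set,
which removes the intermediate presentation and the estimates.

For $\lie{sl}_2$, the presentation of fusion products was found in \cite{FF1}
by means of dual spaces of symmetric polynomials and limits of ideals, and the
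exact sequence appears in \cite{FF2}. Other treatments are \cite{FJKLM},
\cite[\S6]{CV} and, for two factors, \cite{FFL}. We keep the recursion of
\cite{CV}. Its essential step is to identify the kernel, and we reduce this to
the single identity \eqref{e:key}. The double induction which gives the basis
in \cite{CV} is replaced by the positivity of an affine function.

Section 1 contains the definitions. Section 2 studies the convex set, and
Section 3 deduces the main theorem. Section 4 is concerned with the
$Q$--system. Like \cite{CV}, it relies on earlier results about Demazure and
Kirillov--Reshetikhin modules; these are stated in Section \ref{s:inputs} and
are used nowhere else. Section 5 treats $\lie{sl}_2$. No result of \cite{CV}
is assumed.

\section{Preliminaries}
We write $\bz_+$ and $\bn$ for the non--negative and the positive integers.

\subsection{}
Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$,
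with positive roots $R^+$, simple roots $\alpha_i$ and fundamental weights
$\omega_i$ for $i\in I$, and dominant integral weights $P^+$. The invariant
form is scaled so that $(\alpha,\alpha)=2$ for long roots, and
$d_\alpha=2/(\alpha,\alpha)$. For $\alpha\in R^+$ choose an
$\lie{sl}_2$--triple $x^\pm_\alpha,h_\alpha$, so that
$\lambda(h_\alpha)=d_\alpha(\lambda,\alpha)$. A subscript $\alpha_i$ is
shortened to $i$. The irreducible $\lie g$--module of highest weight
$\lambda\in P^+$ is $V(\lambda)$. The algebra $\lie g[t]=\lie g\otimes\bc[t]$
and its enveloping algebra $\bu(\lie g[t])$ are graded by powers of $t$, and
$\tau_r$ raises the grading of a module by $r$.

\subsection{}
We call an element $v$ of a $\lie g[t]$--module a \emph{Weyl vector} of weight
$\lambda\in P^+$ if
\[
\lie n^+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s,0}\lambda(h)v,\qquad
(x_i^-)^{\lambda(h_i)+1}v=0
\]
for all $h\in\lie h$, $s\in\bz_+$ and $i\in I$. The local Weyl module
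$\Wl(\lambda)$ of \cite{CP} is the universal module generated by such a vector
$w_\lambda$. If $v$ is a Weyl vector, then $\bu(\lie g)v$ is a quotient of
$V(\lambda)$, and hence
\begin{equation}\label{e:int}
(x^-_\alpha)^{\lambda(h_\alpha)+1}v=0,\qquad\alpha\in R^+.
\end{equation}
Applying $h_\alpha\otimes t^{p-k}$ shows that
\begin{equation}\label{e:up}
(x^-_\alpha\otimes t^k)v=0\implies (x^-_\alpha\otimes t^p)v=0
\quad\text{for all } p>k.
\end{equation}

\subsection{}
For a partition $\xi=(\xi_1\ge\xi_2\ge\cdots)$ and $k\in\bz_+$, put
$c_k(\xi)=\sum_{j>k}\xi_j$ and $|\xi|=c_0(\xi)$. A tuple of partitions
$\bxi=(\xi^\alpha)_{\alpha\in R^+}$ is \emph{$\lambda$--compatible} if
$|\xi^\alpha|=\lambda(h_\alpha)$ for all $\alpha$. Following \cite{CV}, let
$V(\bxi)$ be the quotient of $\Wl(\lambda)$ obtained by imposing on the
generator $v$, for every $\alpha\in R^+$, the relations
\begin{equation}\label{e:cv}
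(x^+_\alpha\otimes t)^s(x^-_\alpha)^{r+s}v=0\qquad\text{if }\
r,s,k\in\bn\ \text{ and }\ r+s>kr+c_k(\xi^\alpha).
\end{equation}
For $\ell\in\bn$, the Demazure module $D(\ell,\lambda)$ is the quotient of
$\Wl(\lambda)$ obtained by imposing
\begin{equation}\label{e:dem}
(x^-_\alpha\otimes t^k)^{\max\{0,\,\lambda(h_\alpha)-d_\alpha\ell k\}+1}v=0,
\qquad\alpha\in R^+,\ k\in\bz_+.
\end{equation}
These relations are homogeneous, so both modules are graded.

\section{The modules $V(\bxi)$ and powers of a root current}
In this section we fix $\alpha\in R^+$ and a Weyl vector $v$ of weight
$\lambda$, and we set
\[
N=\lambda(h_\alpha),\qquad y_p=x^-_\alpha\otimes t^p,\qquad
Y=\sum_{p\ge0}y_pz^p.
\]
The $y_p$ commute with one another. For a power series $F$ in $z$, we write
$F'$ for its derivative and $[z^s]F$ for its coefficients. The inequality
$\deg F\le d$ means that $[z^s]F=0$ for all $s>d$.

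\subsection{}\label{s:garland}
We first prove the case of Garland's identity \cite{G}, \cite[Lemma 1.3]{CP}
that we need.

\begin{lem}
For $r,s\in\bz_+$, the vector $(x^+_\alpha\otimes t)^sy_0^{r+s}v$ is a
non--zero scalar times $[z^s]Y^rv$.
\end{lem}
\begin{proof}
Put $e=x^+_\alpha\otimes t$ and
$H=[e,Y]=\sum_p(h_\alpha\otimes t^{p+1})z^p$. Then $ev=Hv=0$ and
$[H,Y]=-2\sum_{p,q}y_{p+q+1}z^{p+q}=-2Y'$. Therefore
\[
eY^{r+1}v=\sum_{j=0}^rY^{r-j}HY^jv=-2\sum_{j=1}^rjY^{r-1}Y'v=-(r+1)(Y^rv)'.
\]
By iteration $e^sY^{r+s}v=\frac{(r+s)!}{r!}\left(-\frac{d}{dz}\right)^sY^rv$.
Now set $z=0$.
\end{proof}

\subsection{}\label{s:convex}
Define
\[
\Delta=\{(k,c)\in\mathbf R^2:\ \deg Y^rv\le (k-1)r+c\ \text{ for all }r\in\bz_+\}.
\]
Each non--zero coefficient $[z^s]Y^rv$ imposes one linear inequality
$s\le(k-1)r+c$ on the point $(k,c)$. Hence \emph{$\Delta$ is convex}.

\begin{prop}
Let $k,c\in\bz_+$.
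\begin{enumerate}
\item[(i)] We have $(0,N)\in\Delta$.
\item[(ii)] If $(k,c)\in\Delta$, then $y_k^{c+1}v=0$.
\item[(iii)] If $y_k^{c+1}v=0$ and $y_{k+1}v=0$, then $(k,c)\in\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{e:int} and Lemma \ref{s:garland} we have $[z^s]Y^rv=0$ when $r+s>N$,
which is (i). For the other parts let $L=\sum_{p<k}y_pz^p$, so that
$\deg L\le k-1$.

If $(k,c)\in\Delta$, then each term $L^{r-j}Y^jv$ in the expansion of
$(Y-L)^rv$ has degree at most $(k-1)r+c$. For $r=c+1$ this bound is $kr-1$,
and so $y_k^rv=[z^{kr}](Y-L)^rv=0$.

In (iii), we have $Y^rv=(L+y_kz^k)^rv$ by \eqref{e:up}. The term
$L^{r-j}(y_kz^k)^jv$ has degree at most $(k-1)r+j$, and it vanishes if $j>c$.
\end{proof}

\subsection{}\label{s:points}
Lemma \ref{s:garland} turns the relations \eqref{e:cv} with a given $k\ge1$
into the condition $(k,c_k(\xi^\alpha))\in\Delta$. For $k=0$ this condition
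always holds, by Proposition \ref{s:convex}(i). We have proved:

\begin{cor}
The vector $v$ satisfies \eqref{e:cv} for the root $\alpha$ if and only if
$(k,c_k(\xi^\alpha))\in\Delta$ for all $k\in\bz_+$.\qed
\end{cor}

\section{The presentation of Demazure modules}

\subsection{}
Write $(a^n)$ for the partition with $n$ parts equal to $a$. Such a partition,
possibly empty, is \emph{rectangular}. A \emph{special fat hook} is a partition
$(a^{n-1},m)$ with $n\ge2$ and $0<m<a$.

Let $\ell\in\bn$ and $\lambda\in P^+$. If $\lambda(h_\alpha)>0$, write
$\lambda(h_\alpha)=(s_\alpha-1)d_\alpha\ell+m_\alpha$ with
$0<m_\alpha\le d_\alpha\ell$, and put
$\xi^\alpha=((d_\alpha\ell)^{s_\alpha-1},m_\alpha)$. If $\lambda(h_\alpha)=0$,
let $\xi^\alpha$ be empty and $s_\alpha=m_\alpha=0$. The resulting tuple is
denoted by $\bxi(\ell,\lambda)$. Here is the main theorem,
\cite[Theorems 1 and 2]{CV}.

\begin{thm}\label{t:main}
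Let $\lambda\in P^+$.
\begin{enumerate}
\item[(i)] Let $\bxi$ be $\lambda$--compatible, and suppose that each
$\xi^\alpha$ is rectangular or a special fat hook, with $s_\alpha$ parts. Then
$V(\bxi)$ is the quotient of $\Wl(\lambda)$ by the submodule generated by
\[
(x^-_\alpha\otimes t^{s_\alpha})w_\lambda\quad(\alpha\in R^+),\qquad
(x^-_\alpha\otimes t^{s_\alpha-1})^{\xi^\alpha_{s_\alpha}+1}w_\lambda\quad
(\xi^\alpha\text{ a special fat hook}).
\]
\item[(ii)] For $\ell\in\bn$, the graded modules $D(\ell,\lambda)$ and
$V(\bxi(\ell,\lambda))$ are isomorphic. Each is the quotient of $\Wl(\lambda)$
by the submodule generated by
\[
(x^-_\alpha\otimes t^{s_\alpha})w_\lambda\quad(\alpha\in R^+),\qquad
(x^-_\alpha\otimes t^{s_\alpha-1})^{m_\alpha+1}w_\lambda\quad
(0<m_\alpha<d_\alpha\ell).
\]
\end{enumerate}
\end{thm}

\subsection{}
\begin{proof}
Fix a root $\alpha$ and any Weyl vector $v$ of weight $\lambda$, and keep the
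notation of Section 2. If $N=0$, then $y_pv=0$ for all $p$ by \eqref{e:int} and
\eqref{e:up}, and by Lemma \ref{s:garland} all the relations attached to
$\alpha$ hold. So suppose that $\xi^\alpha=(a^{n-1},m)$ with $n\ge1$ and
$0<m\le a$. In part (i) we take $a=\xi^\alpha_1$, and in part (ii) we take
$a=d_\alpha\ell$. Then
\[
c_k:=c_k(\xi^\alpha)=\max\{0,N-ka\}.
\]
We claim that the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $(k,c_k)\in\Delta$ for all $k\in\bz_+$;
\item[(b)] $y_k^{c_k+1}v=0$ for all $k\in\bz_+$;
\item[(c)] $y_nv=0$ and, if $m<a$, also $y_{n-1}^{m+1}v=0$.
\end{enumerate}
This will prove both parts. Indeed, (a) is \eqref{e:cv} by Corollary
\ref{s:points}, condition (b) is \eqref{e:dem} when $a=d_\alpha\ell$, and (c)
is the list of relations in the theorem.

Proposition \ref{s:convex}(ii) gives (a)$\Rightarrow$(b), and (c) is part of
(b). Assume (c). For $k\ge n$, the point $(k,c_k)=(k,0)$ lies in $\Delta$ by
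\eqref{e:up} and Proposition \ref{s:convex}(iii). For $k<n$, the point
$(k,c_k)=(k,N-ka)$ lies on the segment joining $(0,N)$ to $(n,0)$ if $m=a$, and
to $(n-1,m)$ if $m<a$. The ends of this segment are in $\Delta$, by parts (i)
and (iii) of that proposition. Since $\Delta$ is convex, (a) follows.
\end{proof}

\section{Fusion products and $Q$--systems}

\subsection{}\label{s:fusion}
We recall the construction of \cite{FL}. Let $V_1,\dots,V_m$ be graded
quotients of local Weyl modules, with generators $v_1,\dots,v_m$; they are
finite--dimensional \cite{CP}. Choose distinct $z_1,\dots,z_m\in\bc$, and let
$x\otimes f(t)$ act on $V_j$ as $x\otimes f(t+z_j)$. The tensor product of the
resulting modules is generated by $\mathbf v=v_1\otimes\cdots\otimes v_m$
\cite[Proposition 1.4]{FL}, so the grading of $\bu(\lie g[t])$ induces a
filtration on it. The associated graded module is the fusion product
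$V_1*\cdots*V_m$. It has dimension $\prod_j\dim V_j$ and is generated by the
image $\mathbf v^*$ of $\mathbf v$. Directly from the definition,
\begin{equation}\label{e:top}
X\mathbf v=0\implies X^{\rm top}\mathbf v^*=0,
\end{equation}
where $X^{\rm top}$ is the component of highest grade of $X\in\bu(\lie g[t])$.
Since $\lie h[t]$ acts on $\mathbf v$ by scalars, it follows that $\mathbf v^*$
is a Weyl vector. Our statements hold for every choice of the $z_j$.

\subsection{}
For $n\in\bz_+$, the Kirillov--Reshetikhin module $KR(n\omega_i)$ is the
quotient of $\Wl(n\omega_i)$ by the relation
$(x_i^-\otimes t)w_{n\omega_i}=0$. Set $C_{ij}=d_i(\alpha_i,\alpha_j)$. The
next statement is \cite[Theorem 4]{CV}.

\begin{thm}\label{t:Q}
Let $\lie g$ be of classical type, let $i\in I$ and $m\in\bn$, and put
$n=d_im$. Let $K$ be the fusion product which has $-C_{ij}$ factors
$KR(d_jm\omega_j)$ for each $j\ne i$. There is a non--split exact sequence of
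graded modules
\[
0\to\tau_nK\to KR(n\omega_i)*KR(n\omega_i)\to
KR((n+1)\omega_i)*KR((n-1)\omega_i)\to0.
\]
The injection takes the generator to $(x_i^-\otimes t)^n\mathbf v^*$, and the
surjection takes generator to generator.
\end{thm}

\subsection{}\label{s:inputs}
We use three known results.
\begin{enumerate}
\item[(A)] Let $v\ne0$ be an extremal weight vector in an irreducible
integrable highest weight module of level $\ell\in\bn$ for the untwisted affine
algebra of $\lie g$. If its weight restricts to $\lambda\in P^+$ on $\lie h$,
then $\bu(\lie g[t])v\cong D(\ell,\lambda)$, with $v$ as generator. Every pair
$(\ell,\lambda)$ arises in this way. See \cite{M}, \cite[\S2.3]{FoL2},
\cite{N}.
\item[(B)] If $\lambda,\mu\in\ell\sum_j\bz_+d_j\omega_j$, then
$\dim D(\ell,\lambda+\mu)=\dim D(\ell,\lambda)\dim D(\ell,\mu)$ \cite{FoL1}.
\item[(C)] In the situation of Theorem \ref{t:Q}, the numerical $Q$--system
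holds:
\[
(\dim KR(n\omega_i))^2=\dim KR((n+1)\omega_i)\,\dim KR((n-1)\omega_i)+\dim K.
\]
See \cite[Theorem 2.2]{CM} and \cite[Theorem 7.1]{HKOTY}.
\end{enumerate}

\subsection{}\label{s:kr}
The second assertion of the following lemma is due to Fourier and Littelmann
\cite{FoL2}. We include the proof, which is that of \cite[\S4.5]{CV}.

\begin{lem}
Let $\lambda=\ell\sum_js_jd_j\omega_j$ with $s_j\in\bz_+$. Let $F$ be a fusion
product of Kirillov--Reshetikhin modules which has highest weight $\lambda$ and
has $s_j$ factors attached to the node $j$. Then $F$ is a quotient of
$D(\ell,\lambda)$. If the factors attached to $j$ are all $KR(d_j\ell\omega_j)$,
for every $j$, then $F\cong D(\ell,\lambda)$.
\end{lem}
\begin{proof}
For $\alpha=\sum_jn_j\alpha_j\in R^+$ we have
$\lambda(h_\alpha)=d_\alpha\ell\sum_jn_js_j$. Thus $s_\alpha=\sum_jn_js_j$, and
$x^-_\alpha\otimes t^{s_\alpha}$ is a multiple of an iterated bracket of the
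elements $x_j^-\otimes t^{s_j}$. By Theorem \ref{t:main}, $D(\ell,\lambda)$ is
therefore defined by the relations $(x^-_j\otimes t^{s_j})w_\lambda=0$,
$j\in I$. In particular $D(\ell,d_j\ell\omega_j)=KR(d_j\ell\omega_j)$.

Let $f=\prod(t-z_p)$, where $p$ runs over the factors attached to $j$. Then
$x_j^-\otimes f$ kills $\mathbf v$ by \eqref{e:up}, so $x^-_j\otimes t^{s_j}$
kills $\mathbf v^*$ by \eqref{e:top}. This gives the surjection, and (B) gives
the isomorphism.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:Q}]
By Lemma \ref{s:kr}, the middle term is $D=D(m,2n\omega_i)$, it maps onto the
right hand term, and $K\cong D(m,\mu)$, where
$\mu=-m\sum_{j\ne i}C_{ij}d_j\omega_j=2n\omega_i-n\alpha_i$.

Use (A) to realize the generator $v$ of $D$ as an extremal vector. Its weight
takes the value $d_im-2n=-n$ on the coroot of the real root $\delta-\alpha_i$.
Reflection in this root shows that $u=(x_i^-\otimes t)^nv$ is a non--zero
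extremal vector, whose weight restricts to $\mu$. By (A) again, $u$ generates a
submodule of $D$ isomorphic to $\tau_nK$.

Let $v_1,v_2$ be the generators of $KR((n+1)\omega_i)$ and $KR((n-1)\omega_i)$.
Then
\[
(x_i^-\otimes(t-z_1))^n(v_1\otimes v_2)=(z_2-z_1)^n\,v_1\otimes(x_i^-)^nv_2=0,
\]
so $u$ lies in the kernel of the surjection by \eqref{e:top}. By (C), it
generates the kernel. Finally, $D$ is generated by a one--dimensional weight
space, so it is indecomposable and the sequence does not split.
\end{proof}

\section{The case of $\lie{sl}_2$}
From now on $\lie g=\lie{sl}_2$. Weights are identified with integers, the root
is dropped from the notation, and $\bxi$ is a single partition $\xi$. The
generator of $V(\xi)$ is $v_\xi$. We regard $V(n)$ as a $\lie g[t]$--module on
which $\lie g\otimes t\bc[t]$ acts as zero.

\subsection{}
Let $\xi=(\xi_1\ge\cdots\ge\xi_\ell>0)$. If $\ell\ge2$, put $a=\xi_{\ell-1}$
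and $b=\xi_\ell$, let $\xi^-=(\xi_1,\dots,\xi_{\ell-2},a-b)$, and let $\xi^+$
be the decreasing rearrangement of $(\xi_1,\dots,\xi_{\ell-2},a+1,b-1)$. For
$\mathbf i=(i_1,\dots,i_\ell)\in\bz_+^\ell$ set $i_{\ell+1}=0$ and
\[
\sigma(k,j)=\sum_{p=j}^\ell\xi_p-(k-j)i_{k-1}-(k-j+1)i_k-2\sum_{p=k+1}^\ell i_p.
\]
Let $\mathbb I(\xi)$ be the set of $\mathbf i$ such that $\sigma(k,j)\ge0$ for
$1\le j<k\le\ell+1$. This is the set defined in \cite{CV}, with $j$ replaced by
$k-j$. We prove \cite[Theorem 5]{CV}.

\begin{thm}\label{t:sl2}
\begin{enumerate}
\item[(i)] If $\ell\ge2$, there is an exact sequence of graded modules
\[
0\to\tau_{(\ell-1)b}V(\xi^-)\xrightarrow{\varphi^-}V(\xi)
\xrightarrow{\varphi^+}V(\xi^+)\to0.
\]
\item[(ii)] We have $V(\xi)\cong V(\xi_1)*\cdots*V(\xi_\ell)$ for all distinct
parameters $z_1,\dots,z_\ell$.
\item[(iii)] The vectors $y_0^{i_1}\cdots y_{\ell-1}^{i_\ell}v_\xi$ with
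$\mathbf i\in\mathbb I(\xi)$ are a basis of $V(\xi)$.
\end{enumerate}
\end{thm}

\subsection{}
Let $\eta\in\bz_+^\ell$, and let $V(\eta)$ be the module attached to the
partition formed by its non--zero entries. We say that a Weyl vector $u$ of
weight $|\eta|$ has \emph{type $\eta$} if it satisfies the defining relations
of $V(\eta)$. For a partition we have
$\min_{k\ge0}(kr+c_k(\eta))=\sum_j\min(r,\eta_j)$. So, by Corollary
\ref{s:points}, $u$ has type $\eta$ if and only if
\begin{equation}\label{e:deg}
\deg Y^ru\le\sum_{j=1}^\ell\min(r,\eta_j)-r,\qquad r\in\bz_+.
\end{equation}
The case $r=1$ forces $y_\ell u=0$. It is then convenient to reverse the
current, as in \cite{FF1}. Put
\[
y=y_{\ell-1},\qquad E=y+y_{\ell-2}z+\cdots+y_0z^{\ell-1},\qquad
M_\eta(r)=\sum_{j=1}^\ell\max(0,r-\eta_j).
\]
If $y_\ell u=0$, then \eqref{e:deg} is equivalent to
\begin{equation}\label{e:ord}
\ord E^ru\ge M_\eta(r),\qquad r\in\bz_+,
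\end{equation}
where $\ord$ is the order of vanishing at $z=0$.

\subsection{}\label{s:lower}
The lower bound for the dimension comes from clearing denominators; compare
\cite[\S2.3]{FJKLM}.

\begin{lem}
The fusion product $V(\xi_1)*\cdots*V(\xi_\ell)$ is a quotient of $V(\xi)$.
\end{lem}
\begin{proof}
On the tensor product, $Y$ acts as $\sum_jf_j/(1-z_jz)$, where $f_j$ is $x^-$
acting on the $j$th factor. So $Y^r\mathbf v$ is a sum of vectors multiplied by
series $\prod_j(1-z_jz)^{-n_j}$, with $\sum_jn_j=r$ and
$n_j\le\min(r,\xi_j)$. If $Q=\prod_j(1-z_jz)^{\min(r,\xi_j)}$, it follows that
$[z^s]QY^r$ kills $\mathbf v$ whenever $s>\sum_j\min(r,\xi_j)-r$. As $Q(0)=1$,
the top component of this element is $[z^s]Y^r$. By \eqref{e:top}, the vector
$\mathbf v^*$ satisfies \eqref{e:deg}.
\end{proof}

\subsection{}\label{s:step}
The following lemma is the key to the upper bound.

\begin{lem}
Let $\ell\ge2$, let $\eta\in\bz_+^\ell$ have $\eta_{\ell-1},\eta_\ell\ge1$, and
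let $\bar\eta$ be obtained by subtracting $1$ from each of these two entries.
If $u$ has type $\eta$, then $yu$ has type $\bar\eta$.
\end{lem}
\begin{proof}
We have $(x^+\otimes t^p)yu=(h\otimes t^{p+\ell-1})u=0$ for $p\ge0$, and
$(h\otimes t^p)yu=-2y_{p+\ell-1}u=0$ for $p\ge1$. Also $y_0$ acts nilpotently
on $yu$. Hence $yu$ is a Weyl vector of weight $|\eta|-2$, and it is killed by
$y_\ell$.

Write $y=E-zE'+z^2G$, where $G$ is a polynomial in $z$ whose coefficients are
linear in the $y_p$. Multiplying by $E^r$ gives
\begin{equation}\label{e:key}
E^ryu=E^{r+1}u-\frac{z}{r+1}(E^{r+1}u)'+z^2GE^ru.
\end{equation}
Thus $\ord E^ryu\ge\min\{M_\eta(r+1),\,M_\eta(r)+2\}$. Now
$M_\eta(r+1)-M_\eta(r)$ counts all $j$ with $\eta_j\le r$, whereas
$M_{\bar\eta}(r)-M_\eta(r)$ counts only those in $\{\ell-1,\ell\}$. The minimum
is therefore at least $M_{\bar\eta}(r)$, and \eqref{e:ord} holds for $yu$.
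\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:sl2}(i) and (ii)]
Let $\ell\ge2$ and view $\xi^+$ as an $\ell$--tuple. The difference
$M_{\xi^+}(r)-M_\xi(r)$ is $1$ if $b\le r\le a$ and is $0$ otherwise, and in
this range $M_\xi(r)=r-b$. By \eqref{e:ord}, $V(\xi^+)$ is the quotient of
$V(\xi)$ by the submodule generated by the vectors $[z^{r-b}]E^rv_\xi$,
$b\le r\le a$. As in \cite[\S6.4]{CV}, every monomial in $[z^{r-b}]E^r$ has at
least $b$ factors $y$, and for $r=b$ this coefficient is $y^b$. So the
submodule is generated by $y^bv_\xi$. Applying Lemma \ref{s:step} $b$ times, we
see that $y^bv_\xi$ has type $\xi^-$. We obtain the sequence in (i), with
$\varphi^-(v_{\xi^-})=y^bv_\xi$ and $\varphi^+(v_\xi)=v_{\xi^+}$, and it is
exact except possibly on the left.

We now show that $\dim V(\xi)=\prod_j(\xi_j+1)$, by induction on the number of
parts and, for a fixed number of parts, on the smallest part. Lemma
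\ref{s:lower} gives the inequality $\ge$. If $\ell\le1$, then $y_1v_\xi=0$, so
the vectors $y_0^iv_\xi$ with $0\le i\le|\xi|$ span $V(\xi)$. If $\ell\ge2$,
the inductive hypothesis applies to $\xi^\pm$, and since
$(a+2)b+(a-b+1)=(a+1)(b+1)$ we get
\[
\dim V(\xi)\le\dim V(\xi^+)+\dim V(\xi^-)=\prod_j(\xi_j+1).
\]
Hence equality holds. It follows that $\varphi^-$ is injective and that the
surjection of Lemma \ref{s:lower} is an isomorphism.
\end{proof}

\subsection{}\label{s:index}
The definition of $\mathbb I(\xi)$ makes sense when trailing zeros are allowed
in $\xi$. Since
\begin{equation}\label{e:last}
\sigma(\ell+1,j)=\sum_{p=j}^\ell(\xi_p-i_\ell),
\end{equation}
the inequalities with $k=\ell+1$ amount to $i_\ell\le\xi_\ell$. In particular,
appending a zero to $\xi$ just appends a zero to each element of
$\mathbb I(\xi)$. We view $\xi^+$ as an $\ell$--tuple and $\xi^-$ as an
$(\ell-1)$--tuple.

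\begin{lem}
For $\ell\ge2$ we have
$\mathbb I(\xi)=(\mathbb I(\xi^-)\times\{b\})\sqcup\mathbb I(\xi^+)$.
\end{lem}
\begin{proof}
Suppose that $i_\ell=b$. The inequalities with $k<\ell$ are the same for
$(\xi,\mathbf i)$ and for $(\xi^-,(i_1,\dots,i_{\ell-1}))$. Those with $k=\ell$
amount in both cases to $i_{\ell-1}\le a-b$, because
$\sigma(\ell,j)=\sum_{p=j}^{\ell-1}(\xi_p-b-i_{\ell-1})$. So the elements of
$\mathbb I(\xi)$ with $i_\ell=b$ form the set $\mathbb I(\xi^-)\times\{b\}$.

Let $q$ be the least index with $\xi_q=a$. Then $\xi^+$ is obtained from $\xi$
by raising $\xi_q$ and lowering $\xi_\ell$ by $1$. Hence $\mathbb I(\xi^+)$
consists of those $\mathbf i\in\mathbb I(\xi)$ for which
\begin{equation}\label{e:strict}
\sigma(k,j)>0,\qquad q<j<k\le\ell+1.
\end{equation}
This condition includes $i_\ell<b$. Conversely, let
$\mathbf i\in\mathbb I(\xi)$ have $i_\ell<b$. Then \eqref{e:strict} holds for
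$k=\ell+1$ by \eqref{e:last}, and we use descending induction on $k$. For
$q<k\le\ell$, the function $j\mapsto\sigma(k,j)$ is affine on $q\le j\le k$,
since $\xi_q=\cdots=\xi_{k-1}$. It is non--negative at $j=q$, and at $j=k$ it
has the value $\sigma(k,k)=\sigma(k+1,k)>0$. So it is positive for $q<j\le k$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:sl2}(iii)]
We use the same induction as before; the case $\ell\le1$ has been settled. Let
$\ell\ge2$. By Lemma \ref{s:index}, the listed vectors with $i_\ell=b$ are the
images under $\varphi^-$ of the monomial basis of $V(\xi^-)$, and $\varphi^+$
takes the remaining ones bijectively onto the monomial basis of $V(\xi^+)$. By
part (i), together they form a basis of $V(\xi)$.
\end{proof}

\begin{thebibliography}{HKOTY}
\bibitem[CM]{CM} V.~Chari and A.~Moura, \emph{The restricted
Kirillov--Reshetikhin modules for the current and twisted current algebras},
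Comm. Math. Phys. 266 (2006), 431--454.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and
quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[CV]{CV} V.~Chari and R.~Venkatesh, \emph{Demazure modules, fusion
products and $Q$--systems}, Comm. Math. Phys. 333 (2015), 799--830. Numbering
as in arXiv:1305.2523.

\bibitem[FF1]{FF1} B.~Feigin and E.~Feigin, \emph{$Q$--characters of the tensor
products in $\lie{sl}_2$--case}, Mosc. Math. J. 2 (2002), 567--588;
arXiv:math/0201111.

\bibitem[FF2]{FF2} B.~Feigin and E.~Feigin, \emph{Schubert varieties and the
fusion products}, Publ. RIMS 40 (2004), 625--668; arXiv:math/0305437.

\bibitem[FJKLM]{FJKLM} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev and T.~Miwa,
\emph{Spaces of coinvariants and fusion product II}, J. Algebra 279 (2004),
147--179; arXiv:math/0208156.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka
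polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser.~2,
194 (1999), 61--79.

\bibitem[FFL]{FFL} J.~Flake, G.~Fourier and V.~Levandovskyy, \emph{Gr\"obner
bases for fusion products}, arXiv:2003.05639.

\bibitem[FoL1]{FoL1} G.~Fourier and P.~Littelmann, \emph{Tensor product
structure of affine Demazure modules and limit constructions}, Nagoya Math. J.
182 (2006), 171--198.

\bibitem[FoL2]{FoL2} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure
modules, KR--modules, crystals, fusion products and limit constructions}, Adv.
Math. 211 (2007), 566--593.

\bibitem[G]{G} H.~Garland, \emph{The arithmetic theory of loop algebras},
J. Algebra 53 (1978), 480--551.

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and
Y.~Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. 248 (1999),
243--291.

\bibitem[KV]{KV} D.~Kus and R.~Venkatesh, \emph{Simplified presentations and
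embeddings of Demazure modules}, arXiv:2112.14830.

\bibitem[M]{M} O.~Mathieu, \emph{Construction du groupe de Kac--Moody et
applications}, C. R. Acad. Sci. Paris S\'er. I Math. 306 (1988), 227--230.

\bibitem[N]{N} K.~Naoi, \emph{Weyl modules, Demazure modules and
finite--dimensional crystals for non--simply laced type}, Adv. Math. 229
(2012), 875--934.
\end{thebibliography}
\end{document}
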